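\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Inversion of adjunction in dimension five]
{Precise inversion of adjunction in dimension five: the correction term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14B05, 14D06}
\keywords{minimal log discrepancy, PIA conjecture, log canonical center, Calabi--Yau pair}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Q}{\mathbb{Q}}
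\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{abstract}
Precise inversion of adjunction for minimal log discrepancies fails from dimension five on.
We determine how it fails in dimension five, and in any dimension when the minimal log canonical center has codimension at most three.
A failure requires simple elliptic or cusp singularities of the divisor along this center.
For a $\Q$-Cartier divisor on a klt fivefold, we obtain a corrected formula whose right-hand side depends only on the divisor and its different.
We also prove the original formula for all normal divisors in dimension four, and we give two optimal lower bounds for the minimal log discrepancy of a counterexample in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Minimal log discrepancies govern Shokurov's approach to the termination of flips \cite{Sho04}.
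To study them by induction on the dimension, one has to know how they change under restriction to a divisor.
The PIA (precise inversion of adjunction) conjecture predicted that they do not change.
Our ground field $k$ is algebraically closed of characteristic zero, and boundaries have rational coefficients.

\begin{conj}[PIA conjecture, cf.\ {\cite[17.3]{Kol92}}]\label{conj:PIA}
Let $(X,S+\Delta)$ be a log pair, where $S$ is a normal prime divisor that is not a component of $\Delta$.
Let $\Delta_S$ be the different, so that $K_S+\Delta_S=(K_X+S+\Delta)|_S$.
Then every closed point $x\in S$ satisfies
\[
\mld_x(X,S+\Delta)=\mld_x(S,\Delta_S).
\]
\end{conj}

Ein, Musta\c{t}\u{a} and Yasuda prove the conjecture for smooth varieties \cite{EMY03}, and Ein and Musta\c{t}\u{a} prove it for Cartier divisors on local complete intersections \cite{EM04}.
In \cite{NS22,NS25,NS26a}, Nakamura and Shibata treat klt divisors on finite quotients of complete intersections.
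In \cite{NS26b}, they disprove the conjecture in every dimension at least five, using what they call virtually free actions (see also \cite{NS26c}).
In \cite{NS26d}, they prove it for Cartier divisors in dimension four.
Finally, Gongyo, Nakamura and Shibata \cite{GNS26} derive the dlt case from the lower semi-continuity of minimal log discrepancies, which is proved by Landi \cite{Lan26} and by Liu \cite{Liu26}.

These results leave open what the left-hand side is when the conjecture fails.
The purpose of this paper is to answer this question in dimension five, where it first arises.

We may assume that $(X,S+\Delta)$ is lc near $x$, since otherwise both sides are $-\infty$ by \cite{Kaw07}.
Let $W\subset S$ be the minimal lc center through $x$, with generic point $\eta_W$.
Let $w$ run through the $\Z$-valued divisorial valuations of $W$ centered at $x$.
Each $w$ has a log discrepancy $\tau(w)$ with respect to subadjunction, which is determined by $(S,\Delta_S)$.
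It also determines a strictly henselian discretely valued field $K_w\supset k(W)$ whose normalized valuation restricts to $w$.
The precise definitions are in Sections \ref{section:setting} and \ref{section:mld}.
Suppose that $\mathcal{O}_{S,\eta_W}$ is a simple elliptic or cusp surface singularity.
Then we call $w$ \emph{free} if the exceptional curve of its minimal resolution has no $K_w$-point.

\begin{thm}[$=$ Theorem \ref{thm:codim3}]\label{thm:codim3_intro}
Suppose that $\dim W\ge 1$ and $\operatorname{codim}_X W\le 3$.
\begin{enumerate}
\item Conjecture \ref{conj:PIA} holds at $x$ unless $S$ has a simple elliptic or cusp singularity at $\eta_W$.
\item If $S$ has such a singularity at $\eta_W$, then
\[
\mld_x(X,S+\Delta)=\min\Bigl\{\mld_x(S,\Delta_S),\ \inf_{w\ \mathrm{free}}\bigl(\tau(w)+\delta_X(w)\bigr)\Bigr\},
\]
where $\delta_X(w)\in\{\frac12,1,\infty\}$ for every free $w$.
\item In (2), the value $\frac12$ does not occur if $S$ is $\Q$-Cartier at $\eta_W$.
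If moreover $X$ is klt at $\eta_W$, then $\delta_X(w)=1$ for every free $w$.
\end{enumerate}
\end{thm}

Without any assumption on $W$, we obtain two constraints on a counterexample.
We set $\mld_x(W):=\inf_w\tau(w)$.

\begin{thm}[$=$ Theorem \ref{thm:bounds}]\label{thm:bounds_intro}
If Conjecture \ref{conj:PIA} fails at $x$, then $\dim W\ge 2$, $\operatorname{codim}_X W\ge 3$, and
\[
\mld_x(X,S+\Delta)>1,\qquad \mld_x(X,S+\Delta)\ge\mld_x(W)+\tfrac12 .
\]
\end{thm}

For Cartier divisors, the weak form of the first inequality is in \cite{NS26d}.
Both inequalities are optimal in dimension five.
This is shown by Example \ref{ex:half}, a counterexample of a new kind in which $\delta_X(w)=\frac12$.

The two theorems together settle dimensions up to five.
We set $\mld^{\rm free}_x(S,\Delta_S):=\inf_{w\ \mathrm{free}}\tau(w)$.
This is understood to be $\infty$ if there is no free $w$, and in particular if $S$ has no simple elliptic or cusp singularity at $\eta_W$.

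\begin{thm}[$=$ Theorem \ref{thm:dim5}]\label{thm:dim5_intro}
\begin{enumerate}
\item Conjecture \ref{conj:PIA} holds if $\dim X\le 4$.
\item It holds if $\dim X=5$ and $S$ has rational singularities in codimension two.
\item Let $X$ be a klt fivefold, let $S$ be $\Q$-Cartier, and let $(X,S+\Delta)$ be lc near $x$. Then
\[
\mld_x(X,S+\Delta)=\min\bigl\{\mld_x(S,\Delta_S),\ 1+\mld^{\rm free}_x(S,\Delta_S)\bigr\}.
\]
\end{enumerate}
\end{thm}

Thus, in the situation of (3), the pair $(S,\Delta_S)$ still determines $\mld_x(X,S+\Delta)$, although Conjecture \ref{conj:PIA} is false.

We now describe the proof.
The works \cite{NS22,NS25,NS26a,NS26d} use equations of $X$ or of a finite cover.
Such equations are not available here; for instance, cusps have unbounded embedding dimension.
Instead, the theorem of \cite{GNS26} transfers both minimal log discrepancies to strata of a dlt model.
These strata are families of Calabi--Yau pairs over $W$, and each $w$ turns them into one-parameter degenerations.
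We attach to such a degeneration its \emph{defect} $\delta$, the smallest normalized log discrepancy of a divisor of multiplicity one.
This gives
\[
\mld_x(X,S+\Delta)=\inf_w\bigl(\tau(w)+\delta_X(w)\bigr),\qquad
\mld_x(S,\Delta_S)=\inf_w\bigl(\tau(w)+\delta_S(w)\bigr).
\]
A defect smaller than $\frac12$ is inherited by every boundary component, as one sees on a model with irreducible special fiber.
Larger defects have to be computed, and we do this for curves and surfaces.
The value $1$ in Theorem \ref{thm:codim3_intro} comes from Kawamata's theorem on the minimal discrepancy of a terminal threefold singularity \cite{Kaw93}.

Several ingredients have predecessors.
The normalized log discrepancy is a form of the weight function of \cite{MN15}.
The use of minimal models to study it follows \cite{NX16,KNX18}, and the comparison of strata is in the spirit of Koll\'ar's sources of lc centers \cite[Section 4.5]{Kol13}.
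Lemma \ref{lem:P1} is a version of the bound $\frac12$ for conic bundles due to Han, Jiang and Luo \cite{HJL22}.

We do not obtain a formula when $\operatorname{codim}_X W\ge 4$, and we prove nothing about the ACC conjecture for minimal log discrepancies.
Our results depend on the recent preprints \cite{GNS26} and \cite{Lan26} (or \cite{Liu26}) through Theorem \ref{thm:input}.

Section \ref{section:pre} collects the results that we use.
Section \ref{section:setting} introduces the defect, and Section \ref{section:calc} computes it in low dimensions.
Theorems \ref{thm:bounds_intro} and \ref{thm:codim3_intro} are proved in Sections \ref{section:mld} and \ref{section:PIA}, respectively.
Section \ref{section:dim5} contains Theorem \ref{thm:dim5_intro}, an application to families, and examples.

\section*{Notation}

\begin{itemize}
\item Our terminology is that of \cite{KM98} and \cite{Kol13}.
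\item A \emph{stratum} of a dlt pair $(Y,B_Y)$ is an lc center $V$.
It is normal, and adjunction gives a dlt pair $(V,B_V)$ whose lc centers are the strata properly contained in $V$.
\end{itemize}

\section{Preliminaries}\label{section:pre}

\subsection{Log pairs}
A \emph{sub-pair} $(X,B)$ consists of a normal variety and a $\Q$-divisor such that $K_X+B$ is $\Q$-Cartier.
It is a \emph{log pair} if $B\ge 0$.
The log discrepancy of a prime divisor $F$ over $X$ is denoted by $a_F(X,B)$.
A \emph{divisorial valuation} is a valuation $v=q\ord_F$ with $q\in\Q_{>0}$, and we set $a_v:=q\,a_F$.
We call $v$ \emph{integral} if $q\in\Z$.
The restriction of $v$ to a subfield containing $k$ is trivial or divisorial.
If $(X',B')$ is the crepant pullback of $(X,B)$ by a generically finite dominant morphism, then $a_{v'}(X',B')=a_v(X,B)$ whenever $v'$ restricts to $v$ (see the proof of \cite[Proposition 5.20]{KM98}).

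For an lc pair $(V,B_V)$, a morphism $V\to X$ and a closed point $x\in X$, we set
\[
\mld(V/x):=\inf\{a_F(V,B_V)\mid \text{the center of $F$ maps to $x$}\}.
\]
The infimum is unchanged if we allow all integral valuations centered over $x$.
If finite, it is attained, because the coefficients are rational.
For $V=X$ it is $\mld_x(X,B)$.

\subsection{Adjunction}

\begin{lem}\label{lem:easy}
Let $(V,B)$ be a sub-pair, and let $(D,B_D)$ be obtained by adjunction to the normalization of a component of $B$ with coefficient one.
Let $g\colon V\to W$ be a morphism such that $D$ dominates $W$.
Let $H$ be a prime divisor over $D$ such that $\ord_H$ is non-trivial on $k(W)$.
Then there is a prime divisor $F$ over $V$ with $a_F(V,B)=a_H(D,B_D)$ and $\ord_F|_{k(W)}=\ord_H|_{k(W)}$.
\end{lem}

\begin{proof}
After blowing up $W$ and $V$, we may assume that $H$ is a divisor on $D$ dominating a prime divisor $P\subset W$.
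We may also assume that $V$ is smooth and that $\Supp B\cup g^{-1}(P)$ is a simple normal crossing divisor.
Exactly one of its components $F\ne D$ contains $H$, and $F\subset g^{-1}(P)$.
Since $F$ meets $D$ transversally, it has the required properties.
\end{proof}

\begin{thm}\label{thm:input}
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{Lan26}, \cite{Liu26})} For a log pair $(X,B)$, the function $x\mapsto\mld_x(X,B)$ is lower semi-continuous.
In particular, $\mld_x(X,B)\le\dim W$ if $x$ lies on an lc center $W$.
\item {\rm(\cite[Theorem 1.2]{GNS26} and (1))} Conjecture \ref{conj:PIA} holds if $(X,S+\Delta)$ is dlt near $x$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:dlt}
Let $(Y,B_Y)$ be a dlt pair, and let $f\colon Y\to X$ be a morphism.
Let $V_1,\dots,V_s$ be components of $\lfloor B_Y\rfloor$ that cover $f^{-1}(x)$, none of which is contained in $f^{-1}(x)$.
Then $\mld(Y/x)=\min_i\mld(V_i/x)$.
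\end{lem}

\begin{proof}
Let $T\subset V_i\cap f^{-1}(x)$ be a subvariety with generic point $\eta$, and let $y\in T$ be a general closed point.
By \cite[Proposition 2.1]{Amb99}, we have $\mld_y=\mld_\eta+\dim T$ both on $Y$ and on $V_i$.
Hence Theorem \ref{thm:input}(2) gives $\mld_\eta(Y,B_Y)=\mld_\eta(V_i,B_{V_i})$.
It remains to take the infimum over $i$ and $T$.
\end{proof}

\subsection{Minimal models and rational points}

\begin{thm}\label{thm:MMP}
Let $(Y,\Gamma)$ be a $\Q$-factorial dlt pair, projective over a normal quasi-projective variety $U$.
\begin{enumerate}
\item {\rm(\cite[Theorems 1.1 and 4.1]{Bir12})} Suppose that $K_Y+\Gamma+A\sim_{\Q,U}0$, where $A\ge 0$ and $(Y,\Gamma+A)$ is lc.
Then a $(K_Y+\Gamma)$-MMP over $U$ with scaling of an ample divisor terminates.
\item {\rm(\cite[Theorem 1.8]{Bir12})} Suppose that $Y\to U$ is birational and that $K_Y+\Gamma\sim_{\Q,U}G$, where $G\ge 0$ is exceptional.
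Then such an MMP terminates and contracts $G$.
\item {\rm(\cite[Theorem 1.1]{HX13})} Suppose that $(Y,\Gamma)$ has a good minimal model over an open subset $U^0\subset U$, and that the image of every stratum meets $U^0$.
Then it has a good minimal model over $U$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Kaw93}}]\label{thm:Kawamata}
Over a terminal threefold point of index $m\ge 2$, there is a prime divisor with log discrepancy $1+\frac1m$.
\end{thm}

\begin{thm}[{\cite{HoX09}}]\label{thm:HoX}
Let $X$ be a klt variety over a field of characteristic zero, and let $X'\to X$ be a resolution.
The fiber over any point $\xi\in X$ contains a geometrically irreducible rationally connected subvariety defined over the residue field of $\xi$.
\end{thm}

\section{Settings and the defect of a degeneration}\label{section:setting}

Let $k'$ be an algebraically closed field of characteristic zero.
Let $R$ be the henselization of $k'[t]_{(t)}$, and let $K$ be its fraction field.
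We write $\val$ for the valuation of $\overline K$ with $\val(t)=1$.
The Galois group of $K$ is procyclic.
A smooth projective geometrically rationally connected variety over $K$ has a $K$-point by \cite{GHS03}, and its $K$-points are then dense by Hensel's lemma.
A projective $R$-scheme is defined over an \'etale neighborhood of $0\in\mathbb{A}^1_{k'}$.
We apply the results of Section \ref{section:pre} over such a neighborhood, which we shrink freely.

A \emph{Calabi--Yau pair} over $K$ is a projective lc pair $(Z,B)$ over $K$ with $K_Z+B\sim_\Q 0$.
Here $Z$ is irreducible, but it need not be geometrically irreducible.
A \emph{model} of $(Z,B)$ is a sub-pair $(\cZ,\cB)$, flat and projective over $R$, such that $K_\cZ+\cB\sim_\Q 0$ and the generic fiber is crepant birational to $(Z,B)$.
The special fiber $\cZ_0=\operatorname{div}(t)$ is connected because $R$ is henselian.
Hence $\cZ$ determines $\cB$ up to a rational multiple of $\cZ_0$.

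\begin{defi}\label{defi:defect}
A prime divisor $F$ over $\cZ$ is \emph{vertical} if its \emph{multiplicity} $m_F:=\ord_F t$ is positive.
With $F$ ranging over the vertical divisors, we set
\[
\tau(\cZ,\cB):=\min_F\frac{a_F(\cZ,\cB)}{m_F},\qquad
c_F:=a_F(\cZ,\cB)-m_F\,\tau(\cZ,\cB)\ge 0 .
\]
The minimum is attained on any log resolution.
The model is \emph{normalized} if $\tau(\cZ,\cB)=0$.
The \emph{defect} of $(Z,B)$ is
\[
\delta(Z):=\min\{c_F\mid m_F=1\}\in\Q_{\ge 0}\cup\{\infty\}.
\]
\end{defi}

The numbers $c_F$ and $\delta(Z)$ depend only on $(Z,B)$.
A section of a regular model meets a component of multiplicity one, and every such component is met by a section.
Thus $\delta(Z)<\infty$ if and only if a resolution of $Z$ has a $K$-point.

\begin{lem}\label{lem:model}
Let $\dim Z\ge 1$, and let $F$ be a vertical divisor with $c_F<1$.
Then there is a normalized model $(\cZ,\cB)$ such that $\cB\ge 0$, $\Supp\cZ_0=F$, and every component of $\lfloor B\rfloor$ is a divisor on $\cZ$.
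\end{lem}

\begin{proof}
Take a normalized model with generic fiber $(Z,B)$.
Let $(\cZ',\cB')$ be a crepant log resolution of this model and of its special fiber, chosen so that $F$ is a divisor on $\cZ'$.
Fix a rational number $\epsilon>0$ with $\epsilon m_F<1-c_F$, and set $\cB'':=\cB'-\epsilon\cZ'_0$.
The vertical coefficients of $\cB''$ are less than one, and that of $F$ is positive.

We obtain a boundary $\Gamma$ from $\cB''$ in two steps.
We replace each negative horizontal coefficient by zero.
For each component of $\cZ'_0$ other than $F$, we raise the coefficient strictly, to a rational number in $[0,1)$.
Then $(\cZ',\Gamma)$ is dlt, its strata are horizontal, and
\[
K_{\cZ'}+\Gamma\sim_\Q G:=\Gamma-\cB''\ge 0 .
\]
The horizontal part of $G$ is exceptional over $Z$, since $B\ge 0$.
The vertical components of $G$ are exactly the components of $\cZ'_0$ other than $F$.

By Theorem \ref{thm:MMP}(2), the pair $(\cZ',\Gamma)$ has a good minimal model over the punctured base.
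By Theorem \ref{thm:MMP}(3), it has a good minimal model $\cZ$ over the whole base.
Only components of $G$ are contracted on $\cZ$.
The transform $G_\cZ$ is relatively semi-ample and has Iitaka dimension zero on the generic fiber, so it is vertical.
It is relatively nef and does not contain the component $F$ of the connected special fiber, so $G_\cZ=0$.
Therefore $\Supp\cZ_0=F$, and the transform of $\cB'$ is $\cB:=\Gamma_\cZ+\epsilon\cZ_0\ge 0$.
Since $K_{\cZ'}+\cB'\sim_\Q 0$, the pair $(\cZ,\cB)$ is crepant birational to $(\cZ',\cB')$.
\end{proof}

Let $D$ be the normalization of a component of $\lfloor B\rfloor$.
By adjunction, $(D,B_D)$ is a Calabi--Yau pair, and a model of $(Z,B)$ on which $D$ is a divisor induces a model of $(D,B_D)$.

\begin{prop}\label{prop:key}
The following assertions hold.
\begin{enumerate}
\item A model of $(Z,B)$ and the induced model of $(D,B_D)$ have the same $\tau$.
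\item $\delta(Z)\le\delta(D)$.
\item If $\delta(Z)<1$, then $D$ has a vertical divisor $H$ with $c_H\le 1-m_H(1-\delta(Z))$.
\item $\min\{\delta(Z),\frac12\}=\min\{\delta(D),\frac12\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may work with normalized models of $(Z,B)$.
By Lemma \ref{lem:easy}, the induced model has $\tau\ge 0$.
Apply Lemma \ref{lem:model} to a divisor $F$ with $c_F=0$.
The closure of $D$ meets $F=\Supp\cZ_0$ in codimension two, and both have coefficient one in $\cB$.
So $(\cZ,\cB)$ is not plt at the generic points of their intersection.
By inversion of adjunction for surfaces \cite[16.6]{Kol92}, the different has a vertical component with coefficient one.
This proves (1), and (2) then follows from Lemma \ref{lem:easy}.

For (3), apply Lemma \ref{lem:model} to a divisor $F$ with $m_F=1$ and $c_F=\delta(Z)$.
Then $F=\cZ_0$ is Cartier, and $\cB-(1-c_F)\cZ_0$ is effective, so its different is effective.
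Let $H$ be a component of the special fiber of the induced model.
Its coefficient in the boundary is at least $(1-c_F)m_H$, which proves (3).

If $\delta(Z)<\frac12$, then $c_H\ge 0$ forces $m_H=1$ in (3).
Hence $\delta(D)\le\delta(Z)$, and (4) follows from (2).
\end{proof}

Degenerations will arise as follows.
Let $(V,B_V)$ be a sub-pair with $K_V+B_V\sim_\Q 0$.
Let $V\to W$ be a projective surjective morphism whose generic fiber is an lc pair with effective boundary.
Let $w=e\ord_P$ be an integral divisorial valuation of $W$.
We adjoin to $k(W)$ an $e$-th root $t$ of a uniformizer of $P$, and we take the strict henselization of the resulting valuation ring.
This is a ring $R$ as above, with $k'=\overline{k(P)}$.
We denote its fraction field by $K_w$.

After birational modifications, we may assume that $P$ is a divisor on $W$.
Base change to $R$, normalization and crepant pullback then give a model of each irreducible component $Z$ of $V_{K_w}$.
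We write $\tau(Z)$ for the invariant $\tau$ of this model.

\begin{lem}\label{lem:basechange}
\begin{enumerate}
\item A vertical divisor $F$ of $Z$ restricts to an integral valuation $v$ of $V$ with $v|_{k(W)}=m_Fw$ and $a_v(V,B_V)=m_F\tau(Z)+c_F$.
\item We have
\[
\inf\{a_v(V,B_V)\mid v\text{ is integral and }v|_{k(W)}=w\}=\min_Z\bigl(\tau(Z)+\delta(Z)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Log discrepancies of valuations are preserved by crepant finite covers and by \'etale localization, which gives (1).
Conversely, an integral valuation $v$ with $v|_{k(W)}=w$ extends to some $Z$ with $v(t)=1$.
The extension is $\Z$-valued by Abhyankar's lemma, so it is given by a divisor of multiplicity one.
This proves (2).
\end{proof}

\section{Defect calculations}\label{section:calc}

We keep the notation of Section \ref{section:setting}.

\begin{lem}\label{lem:P1}
If $Z$ is a geometrically irreducible curve of genus zero, then $\delta(Z)\le\frac12$.
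\end{lem}

\begin{proof}
We have $Z\simeq\mathbb{P}^1_K$.
Choose a coordinate $y$ with $\infty\notin\Supp B$.
Over $\overline K$, write $B=\sum_j b_j[y_j]$, where $0<b_j\le 1$ and $\sum_j b_j=2$.
A divisorial valuation $v$ with $v(t)=1$ is the restriction of the Gauss valuation of a disc
\[
\mathbb{D}(z,r)=\{y\mid\val(y-z)\ge r\},\qquad z\in\overline K,\quad r\in\Q .
\]
Up to a constant independent of $v$, its log discrepancy is
\[
\varphi(z,r)=r-\sum_j b_j\min\{r,\val(y_j-z)\}.
\]
The function $\varphi(z,\cdot)$ is piecewise linear.
Its slope is $1-M\in[-1,1]$, where $M$ is the sum of the $b_j$ with $y_j\in\mathbb{D}(z,r)$.

Any two discs with $M>1$ meet, so these discs are nested.
Since $b_j\le 1$, there is a smallest one, say $\mathbb{D}(z_0,r_0)$.
For each $z$, the function $\varphi(z,\cdot)$ attains its minimum at a disc with $M>1$.
It follows that $\varphi(z_0,r_0)$ is the minimum of $\varphi$.

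The disc $\mathbb{D}(z_0,r_0)$ is Galois-stable, so it contains the average of the conjugates of $z_0$.
Thus we may assume that $z_0\in K$.
Let $r$ be an integer nearest to $r_0$.
Then $\mathbb{D}(z_0,r)$ gives a divisor of multiplicity one, and $\varphi(z_0,r)\le\varphi(z_0,r_0)+\frac12$.
\end{proof}

Suppose that $B$ is reduced and that $\mathcal{O}_Z(K_Z+B)$ is generated by a form $\omega$.
We write $\tau(\omega)$ for the invariant $\tau$ of a model with $\cB=-\operatorname{div}(\omega\wedge dt/t)$.
All log discrepancies $a_F$ of this model are integers.
Therefore
\begin{equation}\label{eq:cong}
\delta(Z)\equiv-\tau(\omega)\pmod{\Z}\qquad\text{if }\delta(Z)<\infty .
\end{equation}
We have $\tau(\lambda\omega)=\tau(\omega)+\val\lambda$ for $\lambda\in K^\times$.
If $Z$ is a point, then $\omega$ is a scalar and $\tau(\omega)=\val\omega$.
The number $\tau(\omega)$ is unchanged by pullback to a finite \'etale cover.
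By Proposition \ref{prop:key}(1), it is also unchanged by taking the residue along a boundary component.

A \emph{cycle} (resp.\ \emph{chain}) over $K$ will mean a nodal curve with smooth irreducible components that becomes a cycle (resp.\ chain) of smooth rational curves over $\overline K$.
A Galois-stable geometric component or node gives a $K$-point.
In particular, a chain always has a $K$-point.

\begin{lem}\label{lem:genus1}
Let $C$ be a smooth curve of genus one or a cycle over $K$, and let $\eta$ generate its dualizing sheaf.
\begin{enumerate}
\item If $C$ is smooth and $C(K)\ne\emptyset$, then $\delta(C)<1$.
\item If $C(K)=\emptyset$, then $\tau(\eta|_{C'})\in\Z$ for each component $C'$ of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $C$ be smooth, with minimal regular model $\mathcal{C}$.
We use Kodaira's classification and canonical bundle formula \cite[V.7 and V.12]{BHPV04}.
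In case (1), we have $K_{\mathcal C}\sim 0$, and $\mathcal{C}_0$ has a component $F$ of multiplicity one.
Then $c_F=1-\operatorname{lct}(\mathcal{C};\mathcal{C}_0)<1$.
In case (2), the special fiber is a multiple fiber $mF_0$, where $F_0$ is reduced and nodal, and $K_{\mathcal C}+F_0\sim 0$.
So we can scale $\eta$ by an element of $K^\times$ to get $\operatorname{div}(\eta\wedge dt/t)=-F_0$.
Then $\tau(\eta)=0$.

Now let $C$ be a cycle without $K$-points.
A generator of the Galois group has no fixed point on the dual graph, which is a circle, so it preserves an orientation.
By the residue theorem, $\eta$ has the same residue $\lambda$ along the outgoing branch at every node.
Hence $\lambda\in K^\times$, and $\tau(\eta|_{C'})=\val\lambda\in\Z$.
\end{proof}

\begin{prop}\label{prop:surface}
Let $(Z,B)$ be a geometrically irreducible dlt Calabi--Yau surface over $K$.
Let $D\subset\lfloor B\rfloor$ be a geometrically connected smooth curve of genus one, or a cycle.
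\begin{enumerate}
\item If $D$ is smooth and $D(K)\ne\emptyset$, then $\delta(Z)=\delta(D)$.
\item Suppose that $D(K)=\emptyset$.
Then $\delta(Z)=1$ if $Z$ is geometrically rational, and $\delta(Z)\in\{\frac12,\infty\}$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
We replace $Z$ by its minimal resolution.
The boundary stays effective and non-zero, so $Z$ is geometrically ruled.
In case (2), Proposition \ref{prop:key}(4) gives
\begin{equation}\label{eq:half}
\delta(Z)\ge\tfrac12 .
\end{equation}

\emph{Step 1: the irrational case.}
Let $Z\to A$ be the Albanese fibration, which is defined over $K$.
Its fibers are trees and contain all rational curves of $Z$.
Hence $D$ is smooth, $A$ has genus one, and $D\to A$ is \'etale.
Choose normalized models with a morphism $\cZ\to\mathcal{A}$.
The normalized model of $A$ pulls back to a normalized model of $D$.
By Proposition \ref{prop:key}(1), the latter is crepant birational to the model induced by $\cZ$.

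Let $G$ be a vertical divisor of $A$ of multiplicity one.
We apply Lemma \ref{lem:basechange} to $\cZ\to\mathcal{A}$ and $u=\ord_G$.
The fiber over $K_u$ is a curve of genus zero with a boundary point coming from $D$.
By Proposition \ref{prop:key}(1), its invariant $\tau$ equals that of this point, which is $c_G$.
By Lemma \ref{lem:P1}, the smallest log discrepancy of an integral extension of $u$ lies in $[c_G,c_G+\frac12]$.
Every vertical divisor of $Z$ of multiplicity one restricts to such a $u$.
Therefore
\[
\delta(A)\le\delta(Z)\le\delta(A)+\tfrac12 .
\]

Let $\eta$ be a non-zero regular one-form on $A$, so that $\tau(\eta)=\tau(\eta|_D)$.
In case (1), we have $0\le\delta(A)\le\delta(Z)\le\delta(D)<1$, and $\delta(A)\equiv\delta(D)$ by \eqref{eq:cong}.
So these three defects agree.
In case (2), suppose that $\delta(Z)<\infty$.
Then $A(K)\ne\emptyset$, and $\delta(A)\in[0,1)\cap\Z$ by Lemma \ref{lem:genus1} and \eqref{eq:cong}.
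Thus $\delta(Z)\le\frac12$, and equality holds by \eqref{eq:half}.

\emph{Step 2: the rational case.}
We have $h^0(K_Z+D)=h^1(\mathcal{O}_D)=1$, while $-(K_Z+D)\sim_\Q B-D\ge 0$.
Hence $B=D$ and $K_Z+D\sim 0$.
Let $\omega$ be a generator; its residue generates the dualizing sheaf of $D$.
In case (1), we have $0\le\delta(Z)\le\delta(D)<1$, and \eqref{eq:cong} gives $\delta(Z)=\delta(D)$.

In case (2), we may assume that $\tau(\omega)=0$ by Lemma \ref{lem:genus1}(2).
Since $Z(K)\ne\emptyset$, it follows from \eqref{eq:cong} and \eqref{eq:half} that $\delta(Z)$ is a positive integer.
It remains to prove $\delta(Z)\le 1$.

\emph{Step 3: a point on a dlt model.}
Apply Lemma \ref{lem:model} to a divisor with $c_F=0$, and take a $\Q$-factorial dlt blow-up.
We obtain a dlt threefold pair $(\cZ,\cB)$ with $\cB=-\operatorname{div}(\omega\wedge dt/t)$.
Thus $K_\cZ+\cB$ is Cartier, and $\cB$ is reduced and contains $\Supp\cZ_0$.
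Let $\sigma$ be the section given by a general $K$-point.
Let $p$ be its closed point, and let $F$ be a component of $\cZ_0$ through $p$, of multiplicity $m$.
Since $c_F=0$, we have $m\ge 2$ by \eqref{eq:half}.
As $\sigma\cdot\cZ_0=1$, the divisor $F$ is not Cartier at $p$.

We claim that no other component of $\cB$ contains $p$.
The different $B_F$ has integer coefficients, so $\cZ$ is smooth in codimension two along $F$.
Suppose that another component contains $p$.
Then $p\in\Supp B_F$.
Since $(F,B_F)$ is dlt and $K_F+B_F$ is Cartier, $F$ is smooth at $p$.
On the index-one cover of the divisor $F$ at $p$, the inverse image of $F$ is normal, because the pair formed with it is plt.
This inverse image is \'etale over $F\setminus\{p\}$, hence over $F$ by purity, and it has a single point over $p$.
So the cover has degree one, and $F$ is Cartier at $p$.
This contradiction proves the claim.

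\emph{Step 4: conclusion.}
Near $p$, we now have $\cB=F$ and $\cZ_0=mF$, and $(\cZ,F)$ is plt.
For an exceptional divisor $G$ over this neighborhood,
\begin{equation}\label{eq:terminal}
a_G(\cZ,0)=a_G(\cZ,F)+\frac{\ord_G t}{m},\qquad a_G(\cZ,F)\in\Z_{\ge 1}.
\end{equation}
Hence $\cZ$ is canonical there, and its crepant divisors are horizontal.
Replacing this neighborhood by a terminalization and lifting $\sigma$, we may assume that $\cZ$ is terminal at $p$.
Since $\sigma\cdot F=\frac1m$ and $K_\cZ+F$ is Cartier, the index of $K_\cZ$ at $p$ is exactly $m$.
Theorem \ref{thm:Kawamata} gives a divisor $G$ with $a_G(\cZ,0)=1+\frac1m$.
By \eqref{eq:terminal}, it satisfies $m_G=1$ and $c_G=1$.
\end{proof}

\section{Minimal log discrepancies and the minimal lc center}\label{section:mld}

Let $(X,S+\Delta)$ and $x$ be as in Conjecture \ref{conj:PIA}, and set $B:=S+\Delta$.
Suppose that $(X,B)$ is lc near $x$.
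We shrink $X$ so that it is affine, $(X,B)$ is lc, $K_X+B\sim_\Q 0$, and every lc center contains $x$.
An intersection of lc centers is a union of lc centers \cite[Theorem 9.1]{Fuj11}, so there is a smallest lc center $W$.
If $W=S$, then $(X,B)$ is plt and Theorem \ref{thm:input}(2) applies.
From now on we assume that $W\ne S$.

\begin{lem}\label{lem:Y}
There is a $\Q$-factorial dlt blow-up $f\colon(Y,B_Y)\to(X,B)$ such that $E:=f^{-1}(W)_{\rm red}$ is a union of components of $\lfloor B_Y\rfloor$.
\end{lem}

\begin{proof}
Take a $\Q$-factorial dlt blow-up $(Y_0,B_0)$ that extracts a divisor with center $W$.
Let $E_0$ be the sum of the components of $\lfloor B_0\rfloor$ with image $W$.
We run a $(K_{Y_0}+B_0-E_0)$-MMP over $X$, which ends with a model $Y_1$ by Theorem \ref{thm:MMP}(1).
The transform of $E_0$ is positive on each contracted ray, so its transform $E_1$ on $Y_1$ is non-zero.
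Since $-E_1$ is nef over $X$, each fiber that meets $E_1$ is contained in it \cite[Lemma 3.39]{KM98}.
Hence $E_1$ is the inverse image of $W$.
As $E_1$ is $\Q$-Cartier, any $\Q$-factorial dlt blow-up $Y$ of the crepant pair on $Y_1$ has the required property.
\end{proof}

Let $S_Y$ be the strict transform of $S$.
Every stratum contained in $E$ dominates $W$, by the minimality of $W$.
This applies in particular to the components of the non-empty set $E\cap S_Y$.
If $W=\{x\}$, then $E$ and $E\cap S_Y$ show that both sides of Conjecture \ref{conj:PIA} are zero.
We therefore assume that $\dim W\ge 1$.

Let $w$ be an integral divisorial valuation of $W$ centered at $x$, and set $K:=K_w$.
For each stratum $V\subset E$, the components $Z$ of $V_K$ are Calabi--Yau pairs with given models.
The scheme $E_K$ is connected, because $f$ has geometrically connected fibers.
By Proposition \ref{prop:key}(1), all these $Z$ have the same $\tau(Z)$, which we denote by $\tau(w)$.

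The number $\tau(w)$ can be computed on a component of $E\cap S_Y$.
The same argument on a dlt blow-up of $(S,\Delta_S)$ shows that any lc place of $(S,\Delta_S)$ with center $W$ gives the same value.
So $\tau(w)$ depends only on $(S,\Delta_S)$ and $w$.
We have $\tau(w)>0$ by Lemma \ref{lem:basechange}(1), since no stratum lies over $x$.
We set
\begin{align*}
\delta_X(w)&:=\min\{\delta(Z)\mid Z\text{ is a component of }E_K\},\\
\delta_S(w)&:=\min\{\delta(Z)\mid Z\text{ is a component of }(E\cap S_Y)_K\}.
\end{align*}

\begin{prop}\label{prop:formula}
We have
\[
\mld_x(X,B)=\inf_w\bigl(\tau(w)+\delta_X(w)\bigr),\qquad
\mld_x(S,\Delta_S)=\inf_w\bigl(\tau(w)+\delta_S(w)\bigr),
\]
and both infima are attained.
Moreover, $\delta_X(w)\le\delta_S(w)$, with equality if $\delta_X(w)<\frac12$ or $\delta_S(w)\le\frac12$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:dlt} to $Y$ and the components of $E$, and to $S_Y$ and the components of $E\cap S_Y$.
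A valuation of a stratum is centered over $x$ exactly when its restriction to $k(W)$ is centered at $x$.
So the two formulas follow from Lemma \ref{lem:basechange}(2).

The inequality $\delta_X(w)\le\delta_S(w)$ is Proposition \ref{prop:key}(2).
By Proposition \ref{prop:key}(4) and the connectedness of $E_K$, we have $\min\{\delta_X(w),\frac12\}=\min\{\delta_S(w),\frac12\}$.
This gives the last assertion.
\end{proof}

\begin{thm}\label{thm:bounds}
If Conjecture \ref{conj:PIA} fails at $x$, then $\dim W\ge 2$, $\operatorname{codim}_X W\ge 3$, and
\[
\mld_x(X,B)>1,\qquad\mld_x(X,B)\ge\mld_x(W)+\tfrac12 .
\]
\end{thm}

\begin{proof}
Choose $w$ with $\mld_x(X,B)=\tau(w)+\delta_X(w)$.
Since the conjecture fails, we have $\delta_X(w)<\delta_S(w)$.
So $\delta_X(w)\ge\frac12$ by Proposition \ref{prop:formula}, which proves the second inequality.

Suppose that $\operatorname{codim}_X W=2$.
Since $S$ is normal, $E\cap S_Y\to W$ is birational.
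Then $(E\cap S_Y)_K=\Spec K$ and $\delta_S(w)=0$, a contradiction.

Next, let $V$ be a component of $E$ with $a:=\mld(V/x)\le 1$, and let $D$ be a component of $\lfloor B_V\rfloor$.
We claim that $\mld(D/x)\le a$.
By Lemma \ref{lem:basechange}(2), we can write $a=\tau(w')+\delta(Z)$ for some $w'$ and some component $Z$ of $V_{K_{w'}}$.
As $\tau(w')>0$, we have $\delta(Z)<1$.
The Galois group of $k(W)$ acts transitively on the geometric components of the generic fiber of $V$, so $Z$ contains a component of $D_{K_{w'}}$.
Let $H$ be the vertical divisor of this component given by Proposition \ref{prop:key}(3).
By Lemma \ref{lem:basechange}(1),
\[
\mld(D/x)\le m_H\tau(w')+c_H\le 1-m_H(1-a)\le a ,
\]
which proves the claim.
By Lemma \ref{lem:easy}, any other component $V'$ of $E$ containing $D$ also satisfies $\mld(V'/x)\le a$.

Suppose now that $\mld_x(X,B)\le 1$.
We start from a component $V$ with $\mld(V/x)=\mld_x(X,B)$ and apply the claim repeatedly.
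Since $E$ is connected, we reach a component $D$ of $E\cap S_Y$ with $\mld(D/x)\le\mld_x(X,B)$.
Then the conjecture holds at $x$, a contradiction.
Hence $\mld_x(X,B)>1$, and $\dim W\ge 2$ by Theorem \ref{thm:input}(1).
\end{proof}

\section{PIA formula in codimension three}\label{section:PIA}

We keep the notation of Section \ref{section:mld}.
Suppose that $\operatorname{codim}_X W=3$.
Then $E_K$ is a union of surfaces, and $C:=(E\cap S_Y)_K$ is a geometrically connected nodal curve with smooth components.
Each component is a Calabi--Yau pair in which the nodes have coefficient one.
Hence $C$ is a chain, a cycle, or a smooth curve of genus one.

In the last two cases the different on $C$ vanishes away from the nodes.
So, over $\eta_W$, the variety $S_Y$ is smooth and $\Delta_S=0$.
These are the cases where $S$ has a cusp or a simple elliptic singularity at $\eta_W$.
Neither singularity is rational.
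Blowing up a regular surface at a closed point of a curve does not affect the existence of $K$-points on the total transform.
Therefore $w$ is free if and only if $C(K)=\emptyset$, that is, $\delta_S(w)=\infty$.

We use the following form of the connectedness principle (\cite[Theorem 6.9]{Sho93}, \cite[Proposition 4.37]{Kol13}).
\begin{itemize}
\item[$(*)$] Let $(Z,B_Z)$ be a projective dlt surface pair over an algebraically closed field with $K_Z+B_Z\sim_\Q 0$.
If $\lfloor B_Z\rfloor$ is disconnected, then it consists of two smooth curves, and they are sections of a birational ruling of $Z$.
\end{itemize}

\begin{thm}\label{thm:codim3}
Suppose that $\dim W\ge 1$ and $\operatorname{codim}_X W\le 3$.
\begin{enumerate}
\item Conjecture \ref{conj:PIA} holds at $x$ unless $S$ has a simple elliptic or cusp singularity at $\eta_W$.
\item If $S$ has such a singularity at $\eta_W$, then
\[
\mld_x(X,B)=\min\Bigl\{\mld_x(S,\Delta_S),\ \inf_{w\ \mathrm{free}}\bigl(\tau(w)+\delta_X(w)\bigr)\Bigr\},
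\]
and $\delta_X(w)\in\{\frac12,1,\infty\}$ for every free $w$.
\item In (2), the value $\frac12$ does not occur if $S$ is $\Q$-Cartier at $\eta_W$.
If moreover $X$ is klt at $\eta_W$, then $\delta_X(w)=1$ for every free $w$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:bounds}, we may assume that $\operatorname{codim}_X W=3$.
By Proposition \ref{prop:formula}, assertions (1) and (2) follow from these two claims:
\begin{enumerate}
\item[(i)] If $C(K)\ne\emptyset$, then $\delta_X(w)=\delta_S(w)$.
\item[(ii)] If $C(K)=\emptyset$, then $\delta_X(w)\in\{\frac12,1,\infty\}$.
\end{enumerate}

Suppose first that $C$ is a chain, or a cycle with a $K$-point.
Then some component of $C$ is isomorphic to $\mathbb{P}^1_K$, so $\delta_S(w)\le\frac12$ by Lemma \ref{lem:P1}.
Proposition \ref{prop:formula} gives (i).

Suppose next that $C$ is a cycle without $K$-points.
Let $Z$ be a component of $E_{\overline K}$ such that $\lfloor B_Z\rfloor$ has a node.
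By $(*)$, the curve $\lfloor B_Z\rfloor$ is connected, so each of its components contains a node.
Hence the reduced boundary of each component of $E_{\overline K}$ adjacent to $Z$ has a node as well.
The nodes of $C$ provide one such $Z$, and $E_{\overline K}$ is connected.
It follows that the reduced boundary of every component of $E_{\overline K}$ is a chain or a cycle.

Now let $Z$ be a component of $E_K$ with $\delta(Z)<\infty$.
It is geometrically irreducible, and $\delta(Z)\ge\frac12$ by Proposition \ref{prop:formula}.
If $\lfloor B_Z\rfloor$ has a $K$-point, then $\delta(Z)\le\frac12$ by Lemma \ref{lem:P1} and Proposition \ref{prop:key}(2).
Otherwise $\lfloor B_Z\rfloor$ is a cycle, and Proposition \ref{prop:surface}(2) applies.
This proves (ii) for cycles.

Finally, suppose that $C$ is smooth of genus one.
A genus one component of the reduced boundary of a Calabi--Yau surface meets no other boundary component.
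By $(*)$, there is at most one further component of the reduced boundary.
If it exists, then the Albanese fibration identifies the two curves.
Starting from the unique component of $E_{\overline K}$ that contains $C$, we see that $E_{\overline K}$ is a chain of surfaces $Z_1,\dots,Z_r$.
Here $D_0:=C$ lies on $Z_1$, and $D_i:=Z_i\cap Z_{i+1}$ is a smooth curve of genus one for $1\le i<r$.
The Galois group fixes $Z_1$, so it preserves every $Z_i$ and $D_i$.
Thus all the $D_i$ are isomorphic to $C$ over $K$.
Applying Proposition \ref{prop:surface} to $D_{i-1}\subset Z_i$ for each $i$ gives (i) and (ii).

We prove (3).
Suppose that $S$ is $\Q$-Cartier at $\eta_W$.
A component of $\Delta$ through $\eta_W$ would meet $S$ in a divisor of $S$ and contribute to $\Delta_S$.
Since $\Delta_S=0$ at $\eta_W$, we have $\Delta=0$ there, and $X$ is smooth at the codimension one points of $S$.

We pass to the strict henselization at $\eta_W$, and we let $\pi$ be the index-one cover of $K_X+S$.
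It is \'etale over $S\setminus\{\eta_W\}$, and it splits there because $K_S$ is Cartier.
On the other hand, $\pi^{-1}(S)$ is the support of a Cartier divisor in a normal local scheme of dimension three.
Its punctured spectrum is connected by Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}.
Hence $\pi$ has degree one, and $K_X+S$ is Cartier at $\eta_W$.

Take the residues of a local generator of $\mathcal{O}_X(K_X+S)$, and divide them by a fixed rational top form on $W$.
For every component $Z$ of $E_K$, we obtain a generator $\omega_Z$ of $\mathcal{O}_Z(K_Z+B_Z)$.
We also obtain a generator of the dualizing sheaf of $C$.
These forms are compatible with residues up to sign, so they all have the same $\tau$.
For a free $w$, this value is an integer by Lemma \ref{lem:genus1}(2).
So $\delta_X(w)\ne\frac12$ by \eqref{eq:cong}.

Suppose in addition that $X$ is klt at $\eta_W$.
Apply Theorem \ref{thm:HoX} to a resolution of $X$ that dominates $Y$.
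Together with \cite{GHS03}, it gives a $K$-point on some component $Z$ of $E_K$.
The surface $Z$ is klt, so the same argument lifts this point to a resolution of $Z$.
Hence $\delta_X(w)<\infty$, and therefore $\delta_X(w)=1$.
\end{proof}

\section{PIA conjecture in dimensions four and five}\label{section:dim5}

\begin{thm}\label{thm:dim5}
\begin{enumerate}
\item Conjecture \ref{conj:PIA} holds if $\dim X\le 4$.
\item It holds if $\dim X=5$ and $S$ has rational singularities in codimension two.
\item Let $X$ be a klt fivefold, let $S$ be $\Q$-Cartier, and let $(X,S+\Delta)$ be lc near $x$. Then
\[
\mld_x(X,S+\Delta)=\min\bigl\{\mld_x(S,\Delta_S),\ 1+\mld^{\rm free}_x(S,\Delta_S)\bigr\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \cite{Kaw07}, we may assume that the pair is lc near $x$.
By Theorem \ref{thm:bounds}, a counterexample has $\dim W\ge 2$ and $\operatorname{codim}_X W\ge 3$.
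This proves (1).
In dimension five it leaves only the case $\dim W=2$, where (2) and (3) follow from Theorem \ref{thm:codim3}.
In all other cases there is no free $w$, and (3) reduces to Conjecture \ref{conj:PIA}.
\end{proof}

Minimal log discrepancies need not be lower semi-continuous in families \cite{NS26b}.
For families of fourfolds, Theorem \ref{thm:dim5} locates the obstruction.

\begin{cor}\label{cor:family}
Let $(X,\Delta)$ be a log pair, and let $X\to T$ be a flat morphism to a smooth curve with a section $\sigma$.
Suppose that the fibers are normal fourfolds, none of which is contained in $\Supp\Delta$.
If the fiber $X_0$ over $0\in T$ has rational singularities in codimension two, then
\[
\mld_{\sigma(0)}(X_0,\Delta|_{X_0})\le\mld_{\sigma(s)}(X_s,\Delta|_{X_s})
\]
for all closed points $s$ in a neighborhood of $0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:dim5}(2) and Theorem \ref{thm:input}(1), a general $s$ satisfies
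\[
\mld_{\sigma(0)}(X_0,\Delta|_{X_0})=\mld_{\sigma(0)}(X,X_0+\Delta)
\le\mld_{\sigma(0)}(X,\Delta)-1\le\mld_{\sigma(s)}(X,\Delta)-1 .
\]
By generic smoothness on a log resolution of $(X,\Delta)$ and $\sigma(T)$, the last term equals $\mld_{\sigma(s)}(X_s,\Delta|_{X_s})$.
\end{proof}

Both finite values of $\delta_X(w)$ in Theorem \ref{thm:codim3}(2) occur.

\begin{ex}\label{ex:one}
Let $\mu_3$ act on $\mathbb{A}^3\times\mathbb{A}^2$ by permuting the coordinates $y_1,y_2,y_3$ of the first factor cyclically, and by scalars on the second factor.
Let $X$ be the quotient, and let $x$ be the image of the origin.
Let $S\subset X$ be defined by one of the equations
\[
y_1^3+y_2^3+y_3^3=0,\qquad y_1y_2y_3+y_1^4+y_2^4+y_3^4=0 .
\]
The group acts on the exceptional cubic by a translation in the first case, and it rotates the exceptional triangle in the second.
This is the mechanism of the counterexamples in \cite{NS26b}.
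We have $W=\mathbb{A}^2/\mu_3$ and $\tau(w)=a_w(W,0)$.
A valuation $w$ is free exactly when the cover $\mathbb{A}^2\to W$ does not split over $K_w$.
Hence $\mld_x(S,0)=2$ and $\mld_x^{\rm free}(S,0)=\frac23$, and Theorem \ref{thm:dim5}(3) gives $\mld_x(X,S)=\frac53$.
\end{ex}

\begin{ex}\label{ex:half}
Let $A$ be an elliptic curve, and let $e\in A$ be a point of order two.
Let $T$ be the quotient of $A\times\mathbb{P}^1$ by the free involution $(p,y)\mapsto(p+e,y^{-1})$.
Let $D\simeq A$ be the image of $A\times\{0,\infty\}$, so that $K_T+D\sim_\Q 0$.
The map $(p,y)\mapsto(p,y^{-1})$ induces an involution $\iota$ of $T$.
It fixes the two curves $y=\pm1$ pointwise, and it acts on $D$ as the translation by $e$.

Let $L$ be the pullback of a sufficiently ample line bundle on $T/\iota$.
The affine cones $C_D\subset C_T$ with respect to $L$ are normal, and $(C_T,C_D)$ is lc \cite[Section 3.1]{Kol13}.
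Let $\mu_2$ act on $C_T\times\mathbb{A}^2$ by $(\iota,-1)$, and let $z_1,z_2$ be the coordinates of $\mathbb{A}^2$.
For a rational number $0\le b<\frac12$, we set
\[
X:=(C_T\times\mathbb{A}^2)/\mu_2,\qquad S:=(C_D\times\mathbb{A}^2)/\mu_2,\qquad\Delta:=b\operatorname{div}(z_1z_2).
\]
Then $\dim X=5$ and $S$ is normal.
Let $x$ be the image of $(\text{vertex},0)$.

Replacing $C_T$ by the total space of $L^{-1}$ gives a crepant model $(Y,S_Y+E+\Delta_Y)$.
The group acts freely over $D$, so the pair induced on $S_Y$ has normal crossings.
Therefore $\mld_x(S,\Delta_S)=2-2b$.
At a fixed point over $x$, the variety $Y$ has type $\frac12(0,0,1,1,1)$.
Here the first coordinate defines $E$, and the last two are $z_1,z_2$.
The monomial valuation with weights $(1,0,\frac12,\frac12,\frac12)$ has the smallest log discrepancy over $x$, so
\[
\mld_x(X,S+\Delta)=\tfrac32-b\;<\;2-2b=\mld_x(S,\Delta_S).
\]
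Here $W=\mathbb{A}^2/\mu_2$ and $\mld_x(W)=1-b$.
Thus the second inequality of Theorem \ref{thm:bounds} is an equality.
Letting $b$ tend to $\frac12$ shows that the constant $1$ in the first inequality cannot be increased.
\end{ex}

\end{document}
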